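\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cw}[1]{\langle #1\rangle}
\newcommand{\m}[1]{\overline{#1}}
\title{Optimal Ternary Constant-Composition Codes with Weight Four and Distance Six: All Lengths Beyond 121}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wei, Zhang, Zhu and Ge determined the sizes of optimal ternary constant-composition codes with weight four and distance six, apart from 54 lengths up to 377 for composition $[2,2]$ and 67 lengths up to 733 for composition $[3,1]$. We settle 82 of these 121 cases. In particular, $A_3(n,6,[2,2])$ is determined for every $n\ge72$, and $A_3(n,6,[3,1])$ for every $n\ge122$. The main tool is an exchange of codewords between a group divisible code and the codes filling its groups. It recovers the codewords lost in a hole of size 5 or 13. Difference constructions supply the lengths that the exchange does not reach.

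\medskip
\noindent{\it Key words and phrases\/}: Constant-composition codes, group divisible codes, trades

\smallskip
\noindent{\it AMS subject classifications\/}: Primary 05B05, 94B60.
\end{abstract}

\section{Introduction}

In a constant-composition code, each symbol occurs a prescribed number of times in every codeword. Such codes generalize permutation codes and are used, for example, in powerline communication. Let $A_3(n,d,[w_1,w_2])$ be the largest size of a ternary code of length $n$ and distance $d$ whose codewords have $w_1$ ones and $w_2$ twos.

Svanstr\"om, \"Osterg\aa rd and Bogdanova \cite{SOB} tabulated bounds on this function for $n\le10$. Chee, Ge and Ling \cite{CGL} introduced group divisible codes and used them to treat weight three. Gao and Ge \cite{GG} settled weight four with distance five. For any fixed composition of weight $w$, Chee et al.\ \cite{CGK} showed that the Johnson-type bound for distance $2w-2$ is attained at all sufficiently large lengths in certain congruence classes.

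The closest earlier work is that of Wei, Zhang, Zhu and Ge \cite{WZZG} on weight four and distance six. They determined $A_3(n,6,[2,2])$ except for
\[
n\in\{13,14,16,17,22,23,29,35,41,47,53,59,65,71,76,83,88,89,94,124\}
\]
and for $n=6t+5$ with
\begin{equation}\label{eq:T}
t\in T=\{t:15\le t\le53,\ 4\nmid t\}\cup\{57,58,59,61,62\}.
\end{equation}
They determined $A_3(n,6,[3,1])$ except for the lengths in Table~\ref{tab:open}. We know of no later work on these cases.

\begin{table}[ht]
\centering\small
\caption{The lengths left open in \cite{WZZG} for composition $[3,1]$}\label{tab:open}
\smallskip
\begin{tabular}{c|l|l}
\hline
$n\bmod9$ & settled here & still open\\
\hline
1 & & 19\\
4 & 94, 103, 130, 139, 193, 229, 238, 265, & 13, 49, 58, 67, 85, 121\\
 & $36u+13$ for $9\le u\le20$ & \\
5 & 50, 77, 95, 104, 113, 122, 131, 140, 239 & 59, 68, 86\\
7 & 70, 124, 133, 142, 151, 187, 241, 259 & 43, 52, 79, 88, 97, 106, 115\\
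8 & 98, 107, 143, 215, 260 & 35, 44, 53, 62, 71, 80, 89, 116\\
\hline
\end{tabular}
\end{table}

The two longest series of open cases, $n\equiv5\pmod6$ and $n\equiv13\pmod{36}$, have a common cause. The recursive constructions end with a hole of size 5 or 13, and no code meeting the upper bound is available to fill it. We put the required number of words in the hole regardless, and remove the resulting conflicts by a trade with codewords outside the hole. Trades that interchange two points in a set of blocks are classical; see \cite{Ost}. Here the freedom to relabel the ingredients of a construction lets us force the trade to be present. Together with new direct constructions, this settles 40 cases for $[2,2]$ and 42 for $[3,1]$. The other 39 cases remain open.

Section~2 collects definitions and known results. Sections~3 and~4 treat the two compositions, and Section~5 states the resulting theorems.

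\section{Preliminaries}

\subsection{Definitions and Notations}

Coordinates are called \emph{points}, and a word \emph{contains} the points of its support. We write $\cw{a,b,c,d}$ for the word whose symbols at $a,b,c,d$ are $1,1,2,2$ or $1,1,1,2$, according to the composition. A \emph{marked pair} of a word is a pair of its points together with their symbols. All codes below have weight four and distance six.

Two words with $c$ common points, which differ at $e$ of them, are at distance $8-2c+e$. Hence a family of words is a code if and only if
\begin{enumerate}[(C1)]
\item whenever two words share a pair of points, they differ at both points; and
\item no two words share three points.
\end{enumerate}
Condition (C1) depends only on the multiset of marked pairs. For composition $[3,1]$ it implies (C2), since two such words cannot differ at three common points.

\subsection{Upper Bounds}

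Put $U(n,[2,2])=\lfloor\frac n2\lfloor\frac{n-1}3\rfloor\rfloor$, and
\[
U(n,[3,1])=\begin{cases}
9t^2+6t+1+\lfloor t/4\rfloor,& n=9t+4,\\
9t^2+7t+1+\lfloor (t+1)/4\rfloor,& n=9t+5,\\
9t^2+11t+3+\lfloor (t+1)/2\rfloor,& n=9t+7,\\
\lfloor\frac n3\lfloor\frac{n-1}3\rfloor\rfloor,&\text{otherwise}.
\end{cases}
\]
We write $U(n)$ when the composition is clear.

\begin{lemma}[\cite{SOB,WZZG}]\label{upper}
$A_3(n,6,\overline w)\le U(n,\overline w)$ for $\overline w=[2,2]$ and for $\overline w=[3,1]$.
\end{lemma}

\subsection{Designs}

A \emph{$K$-GDD} is a set of points partitioned into \emph{groups}, together with \emph{blocks} whose sizes lie in $K$. Two points lie in exactly one block if they are in different groups, and in no block otherwise. Its \emph{type} lists the group sizes in exponential notation. A \emph{parallel class} is a set of blocks partitioning the points. The design is \emph{resolvable} (an RGDD) if its blocks split into parallel classes. A TD$(k,m)$ is a $k$-GDD of type $m^k$. Deleting one of its groups gives a resolvable TD$(k-1,m)$.

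\begin{theorem}\label{designs}
The following designs exist:
\begin{enumerate}[(i)]
\item a TD$(k,m)$ for each prime power $m\ge k-1$, and a TD$(5,m)$ for $m\notin\{2,3,6,10\}$ {\rm\cite{HB}};
\item $4$-RGDDs of types $3^8$ {\rm\cite{Shen}} and $4^{10}$ {\rm\cite{HRW}};
\item $4$-GDDs of types $6^49^1$ and $6^59^1$ {\rm\cite{GR}}.
\end{enumerate}
\end{theorem}

\subsection{Group Divisible Codes}

A \emph{group divisible code} (GDC) is a code whose points are partitioned into groups, each codeword meeting each group at most once. We use three standard constructions \cite{CGL,WZZG}.
\begin{itemize}
\item To \emph{give weight $w$} to a GDD, replace each point by $w$ copies and each block of size $k$ by a GDC of type $w^k$.
\item To \emph{inflate} a GDC by $w$, replace each point by $w$ copies and each codeword by the blocks of a TD$(4,w)$, keeping the symbols.
\item To \emph{fill in} a GDC with a set $H$ of new points, place a code on $G\cup H$ for each group $G$. All these codes but one must be GDCs having $H$ as a group.
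\end{itemize}
The ingredients of these constructions can be labelled independently of one another.

Let a GDC have length $n$ and group sizes $g_i$. We call it \emph{full} if its size is $(n^2-\sum g_i^2)/6$ for $[2,2]$, or $(n^2-\sum g_i^2)/9$ for $[3,1]$. Weighting with full ingredients, and inflating a full GDC, give full GDCs.

By (C1), the codewords with symbol 1 at a point $x$ are disjoint apart from $x$. Counting shows that in a full GDC they partition the points outside the group of $x$. A $[3,1]$-code of size $M$ occupies at least $3M+3M/2$ pairs of points. So in a full $[3,1]$-GDC, a pair that occurs with symbols $(1,2)$ also occurs with symbols $(2,1)$.

\begin{lemma}[\cite{WZZG}]\label{known}
\begin{enumerate}[(i)]
\item For $[2,2]$ there are full GDCs of types $g^4$ $(g=4,8,19,31)$, $6^u$ $(5\le u\le9)$, $6^43^1$ and $2^{3s}5^1$ $(3\le s\le8)$. There are codes of size $U(n)$ for $n=19,31$.
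\item For $[3,1]$ there are full GDCs of type $9^u$ for all $u\ge4$. There are GDCs of types $1^92^1$, $1^{36}5^1$, $1^{36}7^1$, $1^{54}7^1$, $1^{27}8^1$ with sizes $11$, $173$, $190$, $393$, $123$, respectively. There are codes of the following sizes:
\[
\begin{array}{c|*{15}{c}}
n&10&14&16&17&20&22&23&25&26&28&29&31&32&34&61\\ \hline
U(n)&10&17&24&28&40&49&51&62&69&84&87&100&104&119&396
\end{array}
\]
\end{enumerate}
\end{lemma}

For a prime power $g\ge4$, a GDC of type $g^4$ can also be written down directly. Take distinct $\lambda_1,\dots,\lambda_4\in\mathbb F_g$. For $a,b\in\mathbb F_g$, give the transversal $(a+b\lambda_i)_i$ the symbols $1,1,2,2$, and give $(a+b\lambda_i+\lambda_i^2)_i$ the symbols $2,2,1,1$.

\section{Determining the Value of $A_3(n,6,[2,2])$}

All codes in this section have composition $[2,2]$. Note that $U(6t+5)=6t^2+8t+2$, which is two more than the size of a full GDC of type $2^{3t}5^1$.

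\subsection{Exchange Construction}

A \emph{marked triple} $P=(a;b,c)$ has symbol 1 at $a$ and symbol 2 at $b$ and $c$. We write $xP=\cw{x,a,b,c}$.

\begin{lemma}\label{exchange}
Let $\C$ be a code. Let $W=\{x,z,r_1,r_2,r_3\}$ meet every codeword at most once, and let $y\notin W$. Put $R=(r_1;r_2,r_3)$. Let $\mathcal P$ and $\mathcal Q$ be partitions of the same set into marked triples, which assign the same symbol to each point, with $R\in\mathcal Q$. Suppose that
\begin{enumerate}[(a)]
\item $yP\in\C$ for all $P\in\mathcal P$, and $xQ\in\C$ for all $Q\in\mathcal Q\setminus\{R\}$;
\item no codeword contains $x$ and two points of some $P\in\mathcal P$;
\item no codeword contains $y$ and two points of some $Q\in\mathcal Q$.
\end{enumerate}
Then there is a code of size $|\C|+2$ on the same points.
\end{lemma}

\begin{proof}
Add the words $xR$ and $w=\cw{z,r_2,x,r_1}$. They differ at each common point, so (C1) still holds. Now replace every $yP$ by $xP$, and every $xQ$, including $xR$, by $yQ$. This preserves the multiset of marked pairs, and hence (C1).

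Before the replacement, the only repeated triple of points was $\{x,r_1,r_2\}$. It now lies only in $w$, since each $P$ has at most one point in $W$. The new triples consist of $x$ and two points of some $P$, or of $y$ and two points of some $Q$. They are distinct and do not lie in $w$. By (b) and (c) they lie in no word of $\C$. Thus (C2) holds.
\end{proof}

A \emph{fan} at a point $y$ of a GDC is a nonempty set of codewords with symbol 1 at $y$ which, in every group not containing $y$, place twice as many 2s as 1s.

\begin{proposition}\label{fanprop}
Suppose that a full GDC on $6t$ points has a fan, and that its group sizes lie in $\{18,24,30,36,42,48\}$. Then $A_3(6t+5,6,[2,2])=U(6t+5)$.
\end{proposition}

\begin{proof}
Let the fan be $\{yP:P\in\mathcal P\}$. The triples $P$ are disjoint, and their points can be regrouped into a family $\mathcal Q$ of marked triples, each inside one group. Choose $R\in\mathcal Q$, lying in the group $G_0$.

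Take a set $H$ of five new points, including $x$ and $z$. For each group $G$, of size $6s$ say, place a full GDC of type $2^{3s}5^1$ on $G\cup H$. Its group of size five is $H$ if $G\ne G_0$, and is $W=\{x,z\}\cup R$ if $G=G_0$. In each of these GDCs, the codewords with symbol 1 at $x$ partition the other $6s$ points into marked triples. We may therefore label it so that it contains $xQ$ for every $Q\in\mathcal Q\setminus\{R\}$ lying in $G$.

The resulting code has size $6t^2+8t$, and $W$ meets each codeword at most once. A codeword through $x$ lies in a single set $G\cup H$, and each $P$ meets each group at most once. This gives (b). A codeword through $y$ meets each group not containing $y$ at most once, which gives (c). Apply Lemma~\ref{exchange}.
\end{proof}

\subsection{Difference Construction}

Let $\Gamma$ be an abelian group, $\varphi:\Gamma\to\Z_3$ a surjective homomorphism, and $D\subseteq\varphi^{-1}(1)$. A \emph{system} on $D$ is a list of $|D|$ ordered triples with sum zero in which every element of $D$ occurs once in each position. Two systems are \emph{compatible} if they have no common triple and, for each $j$, their $j$th triples differ in all three positions.

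\begin{lemma}\label{systems}
Let $(\alpha_j,\beta_j,\gamma_j)$ and $(\alpha'_j,\beta'_j,\gamma'_j)$ be compatible systems on $D$, and let $S$ be a coset of $\ker\varphi$. The words
\[
\cw{\infty_j,\,g,\,g+\alpha_j,\,g-\beta_j},\qquad \cw{g+\alpha'_j,\,g-\beta'_j,\,\infty_j,\,g}\qquad(g\in S,\ 1\le j\le|D|)
\]
form a code that uses only the differences in $\pm D$.
\end{lemma}

\begin{proof}
Each pair of finite points with difference in $\pm D$ occurs once in a word of each kind, with opposite symbols. So does each pair consisting of a finite and an infinite point. This gives (C1), and compatibility gives (C2).
\end{proof}

\begin{lemma}\label{sysexist}
Compatible systems on $D$ exist in each of the following cases:
\begin{enumerate}[(i)]
\item $D=\{d_{-2},\dots,d_2\}$ is a five-term arithmetic progression with $3d_0=0$;
\item $D$ is a disjoint union of at least two $3$-sets with sum zero;
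\item $\Gamma=\Z_3\times A$, $\varphi$ is the first coordinate, and $D=\{1\}\times D'$, where $D'$ is a disjoint union of $\{0\}$ and $3$-sets with sum zero, two of which are negatives of each other.
\end{enumerate}
In (i) the first system can be taken to contain $(d_1,d_{-1},d_0)$. In (ii) it can contain any prescribed ordering of one of the $3$-sets.
\end{lemma}

\begin{proof}
For (i) use the subscripts
\[
\begin{array}{ccccc}
(2,0,-2)&(-1,2,-1)&(1,-1,0)&(-2,1,1)&(0,-2,2)\\
(-1,1,0)&(1,-2,1)&(-2,0,2)&(0,2,-2)&(2,-1,-1).
\end{array}
\]
For (ii), put the cyclic shifts of $(a,b,c)$ in the first system and those of $(a,c,b)$ in the second, for each 3-set $\{a,b,c\}$. Do the same for (iii), except on $\{0,\pm a,\pm b,\pm c\}$. There the first system has
\[
(0,a,-a),\ (-b,0,b),\ (c,-c,0),\ (a,b,c),\ (b,c,a),\ (-a,-b,-c),\ (-c,-a,-b),
\]
and the second has $(0,0,0)$ and the cyclic shifts of $\pm(a,c,b)$. In both cases a triple agrees in some position with at most $3\le|D|/2$ triples of the other system. Hall's theorem then gives a compatible ordering.
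\end{proof}

The lists of base codewords in the rest of this section have the following properties, which can be read off from them and which give (C1) and (C2).
\begin{itemize}
\item A difference $\pm d$ that occurs between equal symbols does so once between two 1s and once between two 2s, and occurs nowhere else.
\item The differences (position of a 2) $-$ (position of a 1) are distinct.
\item No difference lies in $\pm D$, and no two triples of finite points are translates of each other.
\item At each infinite point, the translates with symbol 1 partition $\Gamma$, and so do those with symbol 2. The two partitions give each point opposite symbols and have no pair in common.
\end{itemize}

\subsection{Case of Length $n\equiv4\pmod6$}

\begin{lemma}\label{four6}
$A_3(n,6,[2,2])=U(n)$ for $n\in\{76,88,94,124\}$.
\end{lemma}

\begin{proof}
Filling in the groups of GDCs of types $19^4$ and $31^4$ gives $950=U(76)$ and $2542=U(124)$ codewords.

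For the other two lengths write $[a,b]=\cw{a,-a,b,-b}$, a shape familiar from patterned starters for whist tournaments \cite{HB}.

For $n=88$ let $\Gamma=\Z_3\times\Z_{23}$. Put $a=(0,1)$, $b=(0,4)$, $c=(0,5)$, $p=(1,8)$, $q=(1,1)$, $r=(1,13)$, and develop
\[
[a,b],\quad[b,c],\quad[c,a],\quad[p,q],\quad[q,r],\quad\cw{\infty,0,p,-p},\quad\cw{r,-r,\infty,0}.
\]
In the translate by $g$, the symbol $\infty$ becomes one of three points, according to the first coordinate of $g$. Add 16 infinite points by Lemmas~\ref{systems} and~\ref{sysexist}(iii), with $D'$ the union of
\[
\{0\},\quad\pm\{1,5,17\},\quad\{3,4,16\},\quad\{2,10,11\},\quad\{12,15,19\}.
\]

For $n=94$ let $\Gamma=\Z_3\times\Z_5^2$. Put $a=(0,10)$, $b=(0,01)$, $c=(0,11)$, $p=(1,03)$, $q=(1,22)$, $r=(1,30)$, and develop $[a,b]$, $[b,c]$, $[c,a]$, $[p,q]$, $[q,r]$, $[r,p]$. Add 19 infinite points, with $D'$ the union of
\[
\{00\},\ \pm\{12,34,14\},\ \{01,31,23\},\ \{10,13,32\},\ \{02,20,33\},\ \{44,24,42\}.
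\]

In both cases put a code of size 57 on the 19 infinite points. The totals are $5\cdot69+19\cdot46+57=1276=U(88)$ and $6\cdot75+19\cdot50+57=1457=U(94)$.
\end{proof}

\subsection{Case of Length $n\equiv5\pmod6$}

\begin{lemma}\label{fans}
There are full GDCs with a fan of types $6^u$ and $18^u$ for $u\in\{5,6,7,9\}$, and of types $24^436^1$ and $24^536^1$.
\end{lemma}

\begin{proof}
We use the GDCs of type $6^u$ in \cite{WZZG}. For $u=5$ the points are $\Z_{30}$ and the groups are the classes modulo 5. The codewords with symbol 1 at $0$ have their other 1 at $\pm3,\pm6,\pm9,\pm12$. These are two points in each other group, so the eight codewords form a fan.

For $u=7,9$ the GDC comes from a skew Room square and has groups $\{a\}\times\Z_6$. The codewords with symbol 1 at $(a,0)$ have their other 1 at $(b,0)$ and $(b,3)$ for $b\ne a$. They again form a fan.

For $u=6$ the group of the point $i_j$ is determined by $i\bmod6$. The GDC contains the fan
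\[
\cw{0_0,2_0,7_2,4_2},\quad\cw{0_0,10_0,5_2,2_2},\quad\cw{0_0,11_0,7_1,10_1},\quad\cw{0_0,1_0,8_1,11_1}.
\]

Now inflate by 3. The codewords that arise from a fan at $y$ and contain a fixed copy of $y$ form a fan. This gives the types $18^u$.

Finally, give weight 4 to a 4-GDD of type $6^49^1$ or $6^59^1$, and fix a point $y$ of the GDD. The blocks through $y$ partition the other groups into triples. By Hall's theorem we can select one point from each triple so that each of these groups $G$ is selected $|G|/3$ times. Label the ingredient of type $4^4$ on each such block so that some codeword has symbol 1 at a fixed copy of $y$ and at a copy of the selected point. These codewords form a fan.
\end{proof}

\begin{lemma}\label{five6}
$A_3(6t+5,6,[2,2])=U(6t+5)$ for every $t\in T\setminus\{17\}$, with $T$ as in \eqref{eq:T}.
\end{lemma}

\begin{proof}
We give a GDC to which Proposition~\ref{fanprop} applies. Lemma~\ref{fans} covers $t=15,18,21,22,26,27$. In the other cases we weight a GDD so that at least one ingredient has type $6^5$, $6^6$ or $6^7$. A fan of that ingredient is a fan of the result.

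For $t=19,23,25,33,34,35,37,38,39$, write $t=4m+x$ with $m\in\{4,5,7,8\}$ and $m/2<x\le m$. In a TD$(5,m)$, give weight 3 to $2(m-x)$ points of one group and weight 6 to all other points. The ingredients have types $6^5$ and $6^43^1$, and the result has type $(6m)^4(6x)^1$.

The remaining cases use weight 6. For $t=29,30$, take a TD$(6,5)$ with at most one point deleted. For $t=31$, complete the seven parallel classes of a 4-RGDD of type $3^8$ to get a 5-GDD of type $3^87^1$. For $41\le t\le53$ take $m=7$, and for $57\le t\le62$ take $m=8$. Truncate three groups of a TD$(8,m)$ to sizes in $\{0\}\cup\{3,\dots,m\}$ with sum $t-5m$. Since $t<8m$, some block has size 5, 6 or 7.
\end{proof}

\begin{lemma}\label{five6direct}
$A_3(n,6,[2,2])=U(n)$ for $n\in\{83,89,107\}$.
\end{lemma}

\begin{proof}
We construct codes on $\Z_v$ and $h$ infinite points, for $(v,h)=(60,23)$, $(66,23)$, $(72,35)$. Let $\varphi$ be reduction modulo 3.

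For $v=60$ and $v=66$, develop the words below. In the translate by $g$, the infinite points $A,B$ get the subscript $g\bmod6$, and $C,E$ get the subscript $g\bmod3$.
\[
\begin{array}{lllll}
v=60:&\cw{0,48,42,6}&\cw{0,24,9,57}\\
&\cw{A,0,27,37}&\cw{A,2,5,10}&\cw{9,43,A,0}&\cw{23,16,A,2}\\
&\cw{B,0,21,52}&\cw{B,2,17,13}&\cw{11,16,B,0}&\cw{27,37,B,2}\\
&\cw{C,0,13,47}&\cw{28,32,C,0}&\cw{E,0,16,23}&\cw{17,46,E,0}\\[4pt]
v=66:&\cw{0,30,24,6}&\cw{0,18,21,57}&\cw{0,28,40,54}\\
&\cw{A,0,33,4}&\cw{A,2,17,55}&\cw{57,49,A,0}&\cw{5,52,A,2}\\
&\cw{B,0,45,10}&\cw{B,5,56,1}&\cw{32,61,B,0}&\cw{10,21,B,5}\\
&\cw{C,0,49,41}&\cw{7,59,C,0}&\cw{E,0,13,32}&\cw{41,10,E,0}
\end{array}
\]
Add five infinite points by Lemmas~\ref{systems} and~\ref{sysexist}(i). Take $S=\varphi^{-1}(1)$, and take $(d_{-2},\dots,d_2)$ to be $(58,19,40,1,22)$ or $(64,43,22,1,46)$, respectively. Let $x$ be the infinite point that belongs to $(d_1,d_{-1},d_0)$.

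For $v=72$, develop the words below. Here $A,B$ get the subscript $g\bmod6$, and $C$ gets the subscript $\lfloor g/2\rfloor\bmod6$.
\[
\begin{array}{llll}
\cw{A,0,9,28}&\cw{A,59,50,19}&\cw{32,13,A,0}&\cw{15,46,A,59}\\
\cw{B,0,27,52}&\cw{B,23,68,25}&\cw{2,49,B,0}&\cw{3,46,B,23}\\
\cw{C,0,18,4}&\cw{C,50,32,58}&\cw{8,22,C,0}&\cw{54,28,C,50}
\end{array}
\]
Add nine infinite points by Lemmas~\ref{systems} and~\ref{sysexist}(ii). Take $S=\ker\varphi$, with $(16,61,67)$, $(1,34,37)$ and $(7,10,55)$ in the first system. The differences that are divisible by 3 but not by 9 are still unused. On each class modulo 3, place a GDC of type $8^4$ whose groups are three classes modulo 9 and a common set of eight more infinite points. Let $x$ be one of these eight. Label two of the three GDCs so that they contain $\cw{x,19,16,40}$ and $\cw{x,53,59,11}$, respectively.

In each case there are infinite points $r_1,r_2,r_3$ such that the code contains the following words:
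\[
\begin{array}{c|lllll}
60&\cw{0,r_1,11,15}&\cw{0,10,r_2,35}&\cw{0,34,r_3,51}&\cw{x,10,11,51}&\cw{x,34,35,15}\\
66&\cw{0,r_1,53,15}&\cw{0,52,r_2,59}&\cw{0,58,r_3,9}&\cw{x,52,53,9}&\cw{x,58,59,15}\\
72&\cw{0,r_1,16,11}&\cw{0,19,r_2,59}&\cw{0,53,r_3,40}&\cw{x,19,16,40}&\cw{x,53,59,11}
\end{array}
\]
The $r_i$ differ from $x$, and they are distinct by (C1). On the infinite points, place a full GDC of type $2^{(h-5)/2}5^1$ whose group of size five contains $x,r_1,r_2,r_3$. The sizes are now
\[
120+23\cdot40+78=1118,\qquad198+23\cdot44+78=1288,\qquad35\cdot48+190=1870.
\]
Each of these is $U(n)-2$.

Apply Lemma~\ref{exchange} with $y=0$ to the five displayed words. Let $\Delta$ be the set of differences in the codewords through $x$. It is $\pm D$ for $v=60,66$, and $3\Z_{72}\setminus9\Z_{72}$ for $v=72$. No difference in the first three words lies in $\Delta$, so (b) holds. A codeword with one difference in $\Delta$ has all its finite differences in $\Delta$, and no finite point of the last two words lies in $\Delta$. So (c) holds.
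\end{proof}

\section{Determining the Value of $A_3(n,6,[3,1])$}

All codes in this section have composition $[3,1]$.

\subsection{Some Group Divisible Designs}

\begin{lemma}\label{gdds}
There are GDDs with all block sizes at least four of types $4^62^1$, $6^44^1$, $3^91^1$, and $4^u1^1$ for every $u\ge4$. In the last of these, the single point lies in at least three blocks of size $4$ or $5$.
\end{lemma}

\begin{proof}
Take a 4-RGDD of type $3^8$. Turn its groups into blocks by adding a new point to all of them, and use one parallel class as the new groups. This gives type $4^61^1$. Adding a second point to the blocks of another parallel class gives type $4^62^1$.

For $u=10$, add a point to one parallel class of a 4-RGDD of type $4^{10}$. For $u\ne6,10$, take a resolvable TD$(4,u)$. Regard its groups as blocks, use one parallel class as the new groups, and add a point to another class.

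For type $6^44^1$, take the points $Q_8\times\Z_3$, where $Q_8$ is the quaternion group. The groups are the cosets of $L=\{\pm1\}\times\Z_3$. The left translates of
\[
\{(1,0),(i,1),(j,1),(k,1)\}\quad\text{and}\quad\{(1,0),(i,2),(-j,1)\}
\]
cover each pair from different groups once. The translates of the first set by $L$ form a parallel class. So do the translates of the second set by each of the three cosets of $Q_8$. Complete these four classes with four new points.

For type $3^91^1$, take $\Z_3^3$ with the product $(a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab'-ba')$. Its thirteen subgroups of order 3 are the lines through the origin. The nine left translates of $\{000,100,200,010,111,212\}$ cover once each pair $\{g,h\}$ for which $g^{-1}h$ lies on one of the lines $100,102,010,111,121$. The 27 left translates of $\{000,001,012,221\}$ do the same for the lines $001,012,112,011,110,122$. Use the left cosets of the line $101$ as groups, and add a new point to the left cosets of the line $120$.
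\end{proof}

\subsection{Case of Length $n\equiv13\pmod{36}$}

A marked triple $(a,b;c)$ now has symbol 1 at $a$ and $b$, and symbol 2 at $c$. A \emph{grid} at a point $y$ of a GDC is a set of three codewords with symbol 1 at $y$ whose other nine points form one marked triple in each of three groups.

\begin{lemma}\label{grids}
There are full GDCs of types $9^4$ and $9^5$ with two grids at one point $y$, such that the grids share no codeword and both meet some group not containing $y$.
\end{lemma}

\begin{proof}
In a full GDC of type $9^4$, nine codewords have symbol 1 at $y$. Their 2s are at the points of the codewords with symbol 2 at $y$. Hence three of these 2s lie in each other group, and the nine codewords split into three grids.

The GDC of type $9^5$ in \cite{WZZG} is on $\Z_{45}$, with the classes modulo 5 as groups. It contains the two grids
\[
\cw{1,17,35,9},\ \cw{1,30,14,22},\ \cw{1,12,24,25}\quad\text{and}\quad\cw{1,13,4,5},\ \cw{1,15,19,18},\ \cw{1,3,20,44}.\qedhere
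\]
\end{proof}

\begin{theorem}\label{thirteen}
$A_3(36u+13,6,[3,1])=U(36u+13)$ for every $u\ge4$.
\end{theorem}

\begin{proof}
Give weight 9 to the GDD of type $4^u1^1$ in Lemma~\ref{gdds}. The result is a full GDC of type $36^u9^1$, with size $144u^2-72u$. Let $G=\{p_j,q_j,b_j:j\in\Z_3\}$ be its group of size nine. Choose blocks $B_0,B_1,B_2$ of size 4 or 5 through the single point. By Lemma~\ref{grids}, we can label the ingredient on $B_j$ so that it has grids $F_j$ and $F'_j$ at a point $y_j$, meeting $G$ in
\[
(p_j,b_j;q_j)\quad\text{and}\quad(p_{j+1},q_{j+1};b_{j+1}),
\]
respectively. Outside $G$, the marked triples of the six grids are pairwise disjoint.

Inflate a code of length 10 and size 10 by 4, and put one codeword on each of nine groups. This gives a GDC of type $1^{36}4^1$ and size 169. Place a copy on each group of size 36 together with $H=\{x_0,x_1,x_2,x_\infty\}$, where $H$ is a set of new points.

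The point inflated to $H$ has symbol 1 in three codewords, which are otherwise disjoint. They give three TD$(4,4)$s that meet only in $H$. In the $j$th of these, choose disjoint blocks through $x_j$ and $x_\infty$. Using these six blocks, we can label each copy so that it contains $x_jQ$ for the marked triple $Q$ of $F_j$ in its group, and $x_\infty Q'$ for the marked triple $Q'$ of $F'_j$ in its group, whenever these triples exist.

In these codewords replace $x_j$ or $x_\infty$ by $y_j$. At the same time, replace $y_j$ by $x_j$ in $F_j$ and by $x_\infty$ in $F'_j$. The marked pairs change only in the following way. The triple $(p_j,b_j;q_j)$ is now joined to $x_j$ instead of $y_j$, and $(p_{j+1},q_{j+1};b_{j+1})$ is joined to $x_\infty$ instead of $y_j$.

Now add one codeword on $H$ and, for each $j\in\Z_3$, the five words
\[
\begin{gathered}
\cw{y_j,p_j,p_{j+1},q_j},\qquad\cw{y_j,b_j,q_{j+1},b_{j+1}},\\
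\cw{x_j,q_{j+1},q_{j+2},p_{j+2}},\qquad\cw{x_j,p_{j+1},b_{j+2},b_{j+1}},\qquad\cw{p_{j+2},q_j,b_{j+1},x_j}.
\end{gathered}
\]
We check (C1). The first two words restore exactly the marked pairs that $y_j$ lost. With symbol 1, each point of $H$ is joined once to each point of $G$. The three points that have symbol 2 in these pairs with $x_j$ are the points that have symbol 1 in the last word. Inside $G$, the pairs with symbols $(1,1)$ are
\[
p_kp_{k+1},\quad q_kq_{k+1},\quad p_kq_{k+1},\quad p_kb_{k+1},\quad p_kb_{k+2},\quad q_kb_{k+1},\quad q_kb_{k+2}\qquad(k\in\Z_3).
\]
The ordered pairs with symbols $(1,2)$ are
\[
p_kq_k,\quad q_kp_k,\quad p_kq_{k+2},\quad q_{k+2}p_k,\quad b_kb_{k+1},\quad b_{k+1}b_k,\quad p_kb_k,\quad q_kb_k\qquad(k\in\Z_3).
\]
Each occurs once, and the two lists share no pair. So we have a code, and its size is $144u^2-72u+169u+16=U(36u+13)$.
\end{proof}

\subsection{Difference Construction}\label{sec:diff}

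Let $\Gamma$ be an abelian group of order $v$. A \emph{base block} $(p,q,r)$ stands for the translates of $\cw{p,q,r,0}$. A \emph{base pair} $(p,q)$ stands for translates of $\cw{\infty,p,q,0}$, with infinite points still to be assigned. We call the entries $p,q,r$ \emph{arcs}, and the differences $\pm(p-q)$ between entries \emph{edges}. Condition (C1) holds on $\Gamma$ if no element occurs twice among the arcs and the edges.

Suppose that some translates of base pairs partition $\Gamma$. They can then share one infinite point $\infty$. Let $S$ be the set of the $v/3$ points that carry symbol 2 in them. A \emph{factor} of $S$ is a partition of $S$ into triples $\{a,b,c\}$, and the differences in these triples also count as edges. Given a factor, we add the words $\cw{a,b,c,\infty}$. Then (C1) holds at $\infty$, which lies in $4v/9$ codewords.

Unless stated otherwise, $\Gamma=\Z_3\times A$ with $A=\Z_s\times\Z_3$, so that $v=9s$. The sets $\{e\}\times A$ are the \emph{layers}. We write $r_u$ for $(r,u)\in A$. When $s$ is even, $(e,r_u)$ is \emph{even} or \emph{odd} according to $r$. For $a\in A$ we abbreviate
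\[
a=(1,a),\qquad\m a=(-1,-a),\qquad a^\circ=(0,a).
\]
Thus the edge between $a$ and $\m b$ is $\pm(1,-a-b)$.

Let $N=\{(e,0_u):e,u\in\Z_3\}$. On each coset of $N$, together with one common infinite point, we put a code of length 10 and size 10. The other ingredients are denoted as follows.

\begin{itemize}
\item[B:] Base blocks.

\item[P:] Base pairs $(a,\m b)$. The translates by one layer partition $\Gamma$, and $S$ is that layer. So a base pair gives three infinite points and needs one factor of each layer.

In a split pair $(a,\m b\,/\,c,\m d)$, we translate $(a,\m b)$ by the even elements only and $(c,\m d)$ by the odd elements only. Here $a,c$ have the same parity, and so do $b,d$. This again gives three infinite points.

\item[C:] A couple of base pairs $(a,a')$, $(\m c,\m{c'})$ with $a-a'$ and $c-c'$ odd. Translate one pair by the even elements of a layer and the other by its odd elements. This partitions $\Gamma$. So a couple gives six infinite points and needs two factors of each layer.

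\item[F:] Factors, the same in each layer. An element of order 3 gives one factor, namely the cosets of the subgroup it generates.

A set $\{\alpha,\beta,\gamma\}$ with sum zero gives three factors. In each case listed, a homomorphism $A\to\Z_3$ sends all three elements to 1, and we translate $\{0,\alpha,\alpha+\beta\}$ by the cosets of its kernel.

The symbol $[g]$, where $g$ generates a subgroup $L$ of order $3w$ with $w\in\{4,8\}$, gives $w-1$ factors. On each coset of $L$ put a resolvable TD$(3,w)$ whose groups are cosets of $3L$. Let the cosets of $wL$ be one parallel class, and delete that class. The edges used are $L\setminus(3L\cup wL)$.

\item[S:] Base pairs $(a,\m b)$, each followed by an element $t\in A$. Here $a$ and $b$ have the same subscript, which differs from the subscript $k$ of $t$. We use the cosets of the kernel of $(e,r_u)\mapsto u-ke$ in place of the layers. Each pair gives three infinite points, and its factor comes from the element $(1,t)$ of order 3. For $s=8$, the three elements $(1,t)$ instead have sum zero and give three factors as under F.

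\item[K:] An element of order 4. We put one codeword on each coset of the subgroup it generates.

\item[Q:] A pair $\{a,b\}$. We put one codeword on $\{0,a,b,a+b\}+g$ for each $g$ in a set $E$ of size $v/2$ with $E+a=E+b=\Gamma\setminus E$. This uses the edges $\pm a$ and $\pm b$, the edges $\pm(a+b)$ inside $E$, and the edges $\pm(a-b)$ outside $E$.

For $s\ne14$, the elements $a,b$ generate a group $L\cong\Z_3^2\times\Z_2$, and $E$ consists of one coset of $2L$ from each coset of $L$. The elements $a\pm b$ have order 3, so their unused halves form one more factor of each layer. For $s=14$, $E$ is the set of even elements.
\end{itemize}

\begin{lemma}\label{holey}
There are GDCs of type $1^{9s}h^1$ with the following sizes:
\[
\begin{array}{c|ccccc|cccccc}
s&8&8&12&12&12&6&12&12&12&14&18\\
h&22&31&13&22&31&16&16&25&34&25&25\\ \hline
\text{size}&914&1058&1587&1803&2019&501&1650&1866&2082&2429&3771
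\end{array}
\]
\end{lemma}

\begin{proof}
Use the data below, in which $u$ ranges over $\Z_3$.

{\small\raggedright
\begin{description}
\item[$(s,h)=(8,22)$.]
B: $(6_0,1_0,\m4_1)$, $(4_2,\m6_0,\m5_0)$.\\
P: $(1_1,\m4_2)$, $(1_2,\m4_0)$, $(4_0,\m5_1)$, $(4_1,\m5_2)$, $(5_u,\m1_u)$.\quad
F: $[1_1]$.\quad K: $2_0^\circ$.

\item[$(8,31)$.]
P: $(4_0,\m6_2)$, $(5_2,\m4_0)$, $(5_0,\m4_1)$, $(5_1,\m1_0)$, $(1_0,\m5_0)$.\quad
C: $(6_2,1_2)$, $(\m4_2,\m5_2)$.\\
S: $(4_2,\m1_2)\,3_0$; $(4_1,\m1_1)\,6_0$; $(1_1,\m5_1)\,7_0$.\quad
F: $[1_1]$.\quad K: $2_0^\circ$.

\item[$(12,13)$.]
B: $(3_0,4_1,11_2)$, $(4_2,\m3_1,\m{11}_1)$, $(4_0,\m1_2,\m2_1)$, $(2_2,3_2,\m4_0)$, $(3_1,\m{11}_0,\m1_0)$, $(1_1,\m1_1,\m3_2)$, $(11_0,\m3_0,6_1^\circ)$, $(1_2,\m2_2,6_2^\circ)$.\\
P: $(1_0,\m4_1)$, $(2_1,\m4_2)$.\quad
C: $(11_1,2_0)$, $(\m{11}_2,\m2_0)$.\quad
F: $\{5_0,5_1,2_2\}$, $4_2$.\quad K: $3_0^\circ$.

\item[$(12,22)$.]
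B: $(9_0,\m4_1,\m9_1)$, $(4_1,5_1,\m5_0)$, $(1_0,3_0,\m3_0)$, $(4_0,\m9_2,\m5_2)$, $(9_2,\m7_2,\m1_0)$, $(1_2,5_0,\m1_2)$.\\
P: $(9_1,\m4_2)$, $(7_2,\m9_0)$, $(7_0,\m7_0)$, $(1_1,\m1_1)$, $(5_2,\m5_1)$.\\
C: $(4_2,7_1)$, $(\m4_0,\m7_1)$.\quad
F: $[1_1]$, $[1_2]$, $4_2$.\quad K: $3_0^\circ$.

\item[$(12,31)$.]
B: $(1_2,5_2,9_1)$, $(9_2,\m4_0,\m9_0)$, $(5_0,\m4_1,\m5_1)$, $(3_0,\m1_0,\m3_0)$.\\
P: $(4_0,\m9_1)$, $(4_1,\m9_2)$, $(9_0,\m1_2)$, $(3_1,\m1_1)$, $(1_0,\m3_1)$, $(1_1,\m5_0)$, $(5_1,\m5_2)$, $(7_1,\m7_1)$, $(7_2,\m7_2)$.\\
S: $(7_0,\m7_0)\,4_2$.\quad
F: $[1_1]$, $[1_2]$, $[3_1]$.\quad K: $3_0^\circ$.

\item[$(6,16)$.]
B: $(4_1,\m1_2,3_0^\circ)$.\quad
P: $(1_2,\m3_1)$, $(3_1,\m4_0)$, $(5_0,\m4_1)$, $(5_1,\m5_1)$.\\
S: $(4_0,\m5_0)\,2_2$.\quad
F: $\{1_1,1_2,4_0\}$.\quad Q: $\{3_1^\circ,1_0^\circ\}$.

\item[$(12,16)$.]
B: $(11_0,\m4_0,6_0^\circ)$, $(4_0,\m{11}_1,\m2_1)$, $(11_1,2_2,\m4_1)$, $(2_0,3_0,\m4_2)$, $(4_1,\m1_2,\m3_0)$, $(3_1,\m1_1,\m2_0)$, $(1_0,2_1,\m3_1)$.\\
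P: $(3_2,\m{11}_2)$, $(1_2,\m1_0)$, $(1_1,\m3_2)$.\quad
C: $(4_2,11_2)$, $(\m{11}_0,\m2_2)$.\\
F: $\{5_1,5_2,2_0\}$, $4_1$.\quad Q: $\{6_1^\circ,2_2^\circ\}$.

\item[$(12,25)$.]
B: $(1_0,4_1,6_0^\circ)$, $(1_2,\m4_2,\m3_2)$, $(4_0,1_1,\m1_2)$, $(9_1,\m4_0,\m1_0)$, $(9_2,\m4_1,\m9_1)$.\\
P: $(4_2,\m{11}_1)$, $(11_1,\m5_2)$, $(5_2,\m9_2)$, $(3_1,\m1_1)$, $(3_2,\m3_0)$, $(3_0,\m3_1)$, $(5_0,\m5_0)$, $(5_1,\m5_1)$.\\
F: $[1_1]$, $[1_2]$, $4_0$.\quad Q: $\{6_1^\circ,2_0^\circ\}$.

\item[$(12,34)$.]
B: $(1_0,4_0,6_0^\circ)$, $(1_1,\m1_0,\m4_1)$, $(5_0,\m1_1,\m4_0)$.\\
P: $(4_1,\m5_1)$, $(4_2,\m5_2)$, $(9_0,\m1_2)$, $(5_1,\m9_1)$, $(5_2,\m{11}_1)$, $(11_1,\m5_0)$, $(9_1,\m9_2)$, $(9_2,\m9_0)$, $(11_2,\m{11}_2)$, $(11_0,\m{11}_0)$.\\
S: $(1_2,\m4_2)\,8_1$.\quad
F: $[1_1]$, $[1_2]$, $\{1_0,4_0,7_0\}$.\quad Q: $\{6_1^\circ,2_0^\circ\}$.

\item[$(14,25)$.]
B: $(2_2,4_1,6_2)$, $(6_1,\m{13}_2,\m5_2)$, $(13_0,\m4_2,\m6_2)$, $(1_0,6_0,\m1_2)$, $(1_1,\m1_0,\m4_0)$, $(4_0,\m{13}_1,\m2_0)$, $(5_0,\m1_1,7_0^\circ)$.\\
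P: $(13_2,\m4_1)$, $(5_1,\m6_0)$, $(1_2,\m6_1)$, $(2_0,\m5_1\,/\,2_1,\m5_0)$, $(13_1,\m5_0\,/\,13_1,\m5_1)$, $(2_1,\m2_2\,/\,2_0,\m2_2)$.\\
C: $(4_2,5_2)$, $(\m{13}_0,\m2_1)$.\quad Q: $\{3_1,7_1^\circ\}$.\\
F: eight factors, each consisting of the translates of $\{0_0,\alpha_1,\beta_2\}$ by $\Z_{14}\times\{0\}$, where $(\alpha,\beta)=\pm(10,6)$, $\pm(5,4)$, $\pm(1,9)$, $\pm(6,1)$.

\item[$(18,25)$.]
B: $(1_0,\m3_2,\m7_2)$, $(2_0,\m2_0,\m7_0)$, $(2_1,\m1_1,\m5_2)$, $(4_2,\m1_0,\m6_2)$, $(1_2,\m4_2,\m7_1)$, $(2_2,\m1_2,\m3_1)$, $(4_1,\m4_0,\m6_1)$, $(\m2_1,\m6_0,9_0^\circ)$.\\
P: $(1_1,\m3_0)$, $(5_2,\m2_2)$, $(5_1,\m4_1)$, $(4_0,\m5_1)$, $(5_0,\m5_0)$.\\
S: $(3_u,\m{17}_u)\,12_{u+1}$.\quad
F: $\{2_0,3_1,13_2\}$, $6_0$.\quad Q: $\{9_1^\circ,3_0^\circ\}$.\\
In addition, develop $\cw{(1,6),(1,7),(1,17),(0,0)}$ over $\Z_3\times\Z_{18}$ and inflate by 3, the subscript indexing the three copies of a point. This counts as three base blocks.
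\end{description}}

In each case, listing the arcs and edges shows that every element of $\Gamma\setminus N$ is used once. Only for $s=14$ must we also keep track of parity. Each arc of the split pairs is used once with even and once with odd translates. The split pairs use the edges $\pm(1,7_2)$ and $\pm(1,10_1)$ completely. They use $\pm(1,10_0)$ on the even points and $\pm(1,10_2)$ on the odd points, and Q uses the other two halves.

With $b$ base blocks, the size is $10s+bv+4s(h-1)+v/4$ in the first five cases. In the other six, $v/4$ is replaced by $v/2$.
\end{proof}

\begin{lemma}\label{a4}
There is a GDC of type $1^{36}13^1$ and size $241$.
\end{lemma}

\begin{proof}
We use the same method in $\Gamma=\Z_3\times A_4$, with left translates and left cosets. Permutations are multiplied from left to right, and $\m b=(1,b)^{-1}$. Take $N=\Z_3\times\langle(123)\rangle$, and put one codeword on each coset of the Klein four-group. The base pairs $(a,\m b)$ are as follows:
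\[
\begin{array}{c|cccc}
a&(12)(34)&(13)(24)&(124)&(143)\\
b&(13)(24)&(124)&(143)&(12)(34)\\ \hline
\text{edge }(ba)^{-1}&(14)(23)&(134)&(234)&(142)
\end{array}
\]
The last three pairs use the layers. Their factors come from the three subgroups of order 3 of $A_4$ other than $\langle(123)\rangle$. Let $\chi:A_4\to\Z_3$ be the homomorphism with $\chi((243))=1$. The first pair uses the cosets of the kernel of $(e,g)\mapsto\chi(g)-e$, and its factor comes from $(1,(243))$. The size is $40+9+12\cdot16=241$.
\end{proof}

\subsection{Cases of Length $n\equiv4,5\pmod9$}

\begin{lemma}\label{four9}
$A_3(n,6,[3,1])=U(n)$ for $n\in\{94,103,130,139,238\}$ and for $n\in\{50,77,95,104,113,122,131,140,239\}$.
\end{lemma}

\begin{proof}
Fill the group of size 22 or 31 in Lemma~\ref{holey}. This gives codes of lengths $94,103,130,139$ and sizes $963,1158,1852,2119$.

In Lemma~\ref{a4} and in the first five cases of Lemma~\ref{holey}, replace the code on each coset of $N$ by a GDC of type $1^92^1$ and size 11, using one more infinite point. Then put an optimal code on the 14, 23 or 32 infinite points. This gives lengths $50,95,104,122,131,140$ and sizes $262,973,1170,1616,1866,2135$.

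For $n=77$, take in $\Z_{76}$ the base blocks
\[
(13,58,47),\ (53,26,63),\ (29,30,23),\ (33,18,35),\ (41,50,55),\ (21,46,43).
\]
They use each element that is divisible by neither 4 nor 19 once. Put a codeword on each class modulo 19. Put an optimal code of length 20 on each class modulo 4 together with one infinite point. The size is $456+19+160=635$.

For $n=113$, take a code of length 28 and size 84, and replace each point by a copy of $\mathbb F_4=\{\lambda_1,\dots,\lambda_4\}$. Replace each codeword by the twelve transversals $(a+b\lambda_i)_i$ with $b\ne0$. No pair inside a copy is used, and no pair with equal $\mathbb F_4$-coordinates is used. Put a codeword on each copy. For each $\lambda_i$, put an optimal code of length 29 on the points with that coordinate together with one common infinite point. The size is $1008+28+348=1384$.

For $n=238$ and $239$, give weight 9 to the GDD of type $4^62^1$ in Lemma~\ref{gdds}. This gives a GDC of type $36^618^1$ and size 5184. Fill it in with four new points, using the GDC of type $1^{36}4^1$ from the proof of Theorem~\ref{thirteen}, or with five new points. The sizes are $5184+6\cdot169+49=6247$ and $5184+6\cdot173+51=6273$.

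Each of these sizes equals $U(n)$.
\end{proof}

\subsection{Case of Length $n\equiv7\pmod9$}

\begin{lemma}\label{seven9}
$A_3(n,6,[3,1])=U(n)$ for $n\in\{70,124,133,142,151,187,241,259\}$.
\end{lemma}

\begin{proof}
For the first six lengths, fill the group of size $h$ in the last six cases of Lemma~\ref{holey}. The sizes are $525,1674,1928,2201,2491,3833$.

For the last two, give weight 9 to the GDDs of types $4^62^1$ and $6^44^1$, and fill in with seven new points. The sizes are $5184+6\cdot190+62=6386$ and $5616+3\cdot393+190+396=7381$. Each of these sizes equals $U(n)$.
\end{proof}

\subsection{Case of Length $n\equiv8\pmod9$}

In the next two lemmas, three of the infinite points receive no factor.

\begin{lemma}\label{eight9a}
$A_3(n,6,[3,1])=U(n)$ for $n\in\{98,107\}$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Z_3^4$. Put a code of size 10 on each coset of $\Z_3^2\times\{00\}$ together with a point $\infty$. Do the same for $\{00\}\times\Z_3^2$ with a second point $\infty'$. For both lengths, take the base blocks $(1010,0101,1112)$ and $(2020,1001,0111)$. For $n=98$, add
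\[
\begin{gathered}
(0202,1012,1101),\quad(2221,1020,0110),\\
(2202,0220),\quad(0222,1221),\quad(2112,2021),\quad(2002,2122),\quad(1211,2010).
\end{gathered}
\]
For $n=107$, add instead
\[
\begin{gathered}
(0202,0110),\quad(0220,1012),\quad(2021,2112),\quad(1221,0222),\\
(2221,1111),\quad(2222,1020),\quad(2010,1211),\quad(2122,2002).
\end{gathered}
\]
The arcs and edges are distinct and avoid the two subgroups. They leave four and seven classes $\pm t$ unused, respectively. Assign these classes to the base pairs, leaving out one pair.

For each base pair $(p,q)$, choose a linear form with value 1 at $p$, value $-1$ at $q$, and value 0 at the assigned $t$, if there is one. This is possible because $p,q$ are independent and $t\notin\pm\{p,q,p-q\}$. The cosets of the kernel give three infinite points, and $t$ gives their factors. Finally, put an optimal code on the 17 or 26 infinite points. The sizes are
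\[
180+324+15\cdot27+12\cdot9+28=1045,\qquad180+162+24\cdot27+21\cdot9+69=1248.
\]
These equal $U(98)$ and $U(107)$.
\end{proof}

\begin{lemma}\label{eight9b}
$A_3(143,6,[3,1])=U(143)$.
\end{lemma}

\begin{proof}
Use Section~\ref{sec:diff} with $s=13$, including the codes on the cosets of $N$, and take
\[
\begin{array}{ll}
\text{B:}&(2_0,5_0,6_0),\ (\m3_0,\m5_0,\m{10}_0),\ (3_0,9_1,\m6_0),\ (10_0,\m7_0,\m1_1);\\[2pt]
\text{P:}&(7_0,\m{11}_0),\ (11_0,\m{12}_1),\ (1_1,\m2_0),\ (7_1,\m9_1),\ (12_1,\m3_1),\ (3_1,\m4_1),\ (4_1,\m7_1).
\end{array}
\]
Next let $(p,\ell)$ run through $(4_2,1_0)$, $(6_2,8_1)$, $(9_2,12_0)$, $(7_2,5_1)$. Translate the pair $(p,\m p)$ by layer 0 only, which gives one infinite point. Translate the block $(\m p,p,\ell)$ by layer 1 only, and the block $(p,\m p,\m\ell)$ by layer 2 only.

The elements $-p-\ell$ are again the four values of $\ell$. So, between any two layers, these words use exactly the twelve differences $p,\ell,-2p$, each as one edge or as two opposite arcs. These are the differences left by $N$, B and P. Inside layers 1 and 2 the words use the edges $\pm r_1$ for $r\in\{2,3,10,11\}$. Inside layer 0 they use nothing.

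In layers 1 and 2, take the six factors given by $\{1_1,4_1,8_1\}$ and $\{12_1,9_1,5_1\}$. In layer 0, take the ten factors obtained by translating $\{0_0,\alpha_1,\beta_2\}$ by $\Z_{13}\times\{0\}$, where
\[
(\alpha,\beta)=\pm(1,2),\ \pm(2,5),\ \pm(5,3),\ \pm(3,12),\ \pm(4,9).
\]
Put an optimal code on the $1+21+4=26$ infinite points. The size is
\[
130+4\cdot117+8\cdot39+25\cdot39+22\cdot13+69=2240=U(143).\qedhere
\]
\end{proof}

\begin{lemma}\label{eight9c}
$A_3(n,6,[3,1])=U(n)$ for $n\in\{215,260\}$.
\end{lemma}

\begin{proof}
For $n=215$, use Section~\ref{sec:diff} with $s=21$, but put no codes on the cosets of $N$. The map $\sigma(e,r_u)=(e,(16r)_{u+e})$ is an automorphism of $\Gamma$ of order 3. Take the two base blocks $(5_0,17_1,20_2)$ and $(15_1^\circ,9_1^\circ,18_1^\circ)$, which are fixed by $\sigma$. Take also the images under $1,\sigma,\sigma^2$ of
\[
\begin{array}{ll}
\text{B:}&(15_0,\m{15}_0,\m4_1),\ (1_0,\m1_0,\m{17}_0),\ (17_0,\m{20}_2,\m{15}_1),\ (18_0,16_2,6_2^\circ);\\[2pt]
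\text{P:}&(9_0,\m4_0),\ (16_0,\m{18}_1).
\end{array}
\]
The six factors are given by $\{10_0,13_0,19_0\}$ and $\{1_1,4_1,16_1\}$. Every element $(e,r_u)$ with $7\nmid r$ is used once. So we have a GDC of type $27^718^1$ and size $14\cdot189+18\cdot84=4158$. Filling in with eight new points gives $4158+7\cdot123+69=5088=U(215)$ codewords.

For $n=260$, give weight 9 to the GDD of type $3^91^1$ in Lemma~\ref{gdds}, and fill in with eight new points. The size is $6318+9\cdot123+28=7453=U(260)$.
\end{proof}

\section{Conclusion}

We combine the results above with the values determined in \cite{WZZG}. Lemmas~\ref{four6}, \ref{five6} and~\ref{five6direct} give the first theorem below. Theorem~\ref{thirteen} and Lemmas~\ref{four9}--\ref{eight9c} give the second.

\begin{theorem}
For every $n\ge12$,
\[
A_3(n,6,[2,2])=\left\lfloor\frac n2\left\lfloor\frac{n-1}3\right\rfloor\right\rfloor,
\]
except possibly for $n\in\{13,14,16,17,22,23,29,35,41,47,53,59,65,71\}$. In particular, the formula holds for all $n\ge72$.
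\end{theorem}

\begin{theorem}
For every $n\ge9$ we have $A_3(n,6,[3,1])=U(n,[3,1])$, except possibly for
\[
\begin{aligned}
n\in\{&13,19,35,43,44,49,52,53,58,59,62,67,68,\\
&71,79,80,85,86,88,89,97,106,115,116,121\}.
\end{aligned}
\]
In particular, equality holds for all $n\ge122$.
\end{theorem}

The values at shorter lengths are known \cite{SOB,WZZG}. We have not determined the 39 cases listed. The upper bound fails at some small lengths, such as $n=7$ and $n=8$, so the smallest of these cases may need new upper bounds as well as new constructions.

\begin{thebibliography}{99}

\bibitem{CGK} Y. M. Chee, F. Gao, H. M. Kiah, A. C. H. Ling, H. Zhang and X. Zhang, Decompositions of edge-colored digraphs: a new technique in the construction of constant-weight codes and related families, arXiv:1401.3925.

\bibitem{CGL} Y. M. Chee, G. Ge and A. C. H. Ling, Group divisible codes and their application in the construction of optimal constant-composition codes of weight three, \emph{IEEE Trans. Inform. Theory} 54 (2008), 3552--3564.

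\bibitem{HB} C. J. Colbourn and J. H. Dinitz (eds.), \emph{Handbook of Combinatorial Designs}, 2nd ed., Chapman \& Hall/CRC, 2007.

\bibitem{GG} F. Gao and G. Ge, Optimal ternary constant-composition codes of weight four and distance five, \emph{IEEE Trans. Inform. Theory} 57 (2011), 3742--3757.

\bibitem{GR} G. Ge and R. Rees, On group-divisible designs with block size four and group-type $6^um^1$, \emph{Discrete Math.} 279 (2004), 247--265.

\bibitem{HRW} H. Hanani, D. K. Ray-Chaudhuri and R. M. Wilson, On resolvable designs, \emph{Discrete Math.} 3 (1972), 343--357.

\bibitem{Ost} P. R. J. \"Osterg\aa rd, Switching codes and designs, \emph{Discrete Math.} 312 (2012), 621--632.

\bibitem{Shen} H. Shen, On the existence of nearly Kirkman systems, \emph{Ann. Discrete Math.} 52 (1992), 511--518.

\bibitem{SOB} M. Svanstr\"om, P. R. J. \"Osterg\aa rd and G. T. Bogdanova, Bounds and constructions for ternary constant-composition codes, \emph{IEEE Trans. Inform. Theory} 48 (2002), 101--111.

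\bibitem{WZZG} H. Wei, H. Zhang, M. Zhu and G. Ge, Optimal ternary constant-composition codes with weight four and distance six, arXiv:1409.6092.

\end{thebibliography}

\end{document}
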